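\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage{hyperref}

\tikzset{wei/.style={draw=red,double=red!40!white,double distance=1.5pt,thin}}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\ui}{\underline{i}}
\newcommand{\uj}{\underline{j}}
\newcommand{\lam}[1]{\lambda^{(#1)}}
\newcommand{\defTP}{\check{\mathcal{X}}^{\ul,*}}
\newcommand{\TP}{\mathcal{X}^{\ul,*}}
\newcommand{\defcyc}{\check{\mathcal{U}}^{\lambda,*}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
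\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Traces of tensor product algebras]{A short proof of trace decategorification for tensor product algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B10}
\keywords{Current algebra, Weyl module, categorified quantum group, tensor product algebra}

\begin{abstract}
Leonard and Reeks proved that, in ADE type, the trace of Webster's deformed (resp.\ undeformed) tensor product categorification is a tensor product of global (resp.\ local) Weyl modules for the current algebra. We give a short proof that needs neither the unfurling of 2-representations nor the dimension bound coming from a stratification. The map exists because a red string is a highest weight vector in a space of linear maps between traces. Its injectivity comes down to the deformation parameters acting faithfully on the diagram with no black strings. We check this by drawing red strings as black strings for a framed Dynkin diagram.
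\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A linear category $\mathcal C$ can be decategorified in more than one way. Besides its split Grothendieck group it has a \emph{trace}
\begin{equation*}
\Tr(\mathcal C)=\Big(\bigoplus_{S}\End_{\mathcal C}(S)\Big)\Big/\operatorname{span}\{fg-gf\},
\end{equation*}
where $f\colon S\to S'$ and $g\colon S'\to S$ run over all pairs of opposite morphisms. For a graded category we allow morphisms of every degree, and indicate this by a star.

Let $\g$ be of ADE type and let $\U$ be the categorified quantum group of Khovanov--Lauda \cite{KL10} and Rouquier \cite{Rou08}. Beliakova, Habiro, Lauda and Webster \cite{BHLW17} identified $\Tr(\U^*)$ with the idempotent form of the current algebra $U(\g[t])$. They also identified the traces of the deformed and undeformed cyclotomic quotients with the global and local Weyl modules $\WW(\lambda)$ and $W(\lambda)$; see also \cite{SVV17}.

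For a sequence $\ul=(\lam1,\dots,\lam n)$ of dominant weights, Webster \cite{Web15,Web17} categorified the corresponding tensor product by a category $\X^{\ul}$ of diagrams with one red string for each factor. It has a deformation $\check\X^{\ul}$ over a ring $\bA_{\ul}$ of partially symmetric polynomials \cite{Web19}. Leonard and Reeks computed both traces, and our purpose is to give a simpler proof of their result.

\begin{introtheorem}[{\cite[Theorems~A and~8.1]{LR19}}]\label{thm:A}
Let $\g$ be of ADE type. There are isomorphisms
\begin{align*}
\WW(\ul):=\WW(\lam1)\otimes\dots\otimes\WW(\lam n)&\longrightarrow\Tr(\defTP),\\
W(\ul):=W(\lam1)\otimes\dots\otimes W(\lam n)&\longrightarrow\Tr(\TP)
\end{align*}
of graded $(U(\g[t]),\bA_{\ul})$-bimodules and of graded $U(\g[t])$-modules respectively. For $u_1,\dots,u_n\in U(\g[t])$ they send
\begin{equation}\label{eq:w}
u_n\big(\cdots u_2(u_1w_{\lam1}\otimes w_{\lam2})\cdots\otimes w_{\lam n}\big)
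\end{equation}
to the class of the diagram in which, for each $k$, a representative of $u_k$ in $\U^*$ stands immediately to the left of the $k$th red string.
\end{introtheorem}

The proof in \cite{LR19} maps a tensor product of Verma-like modules onto the trace and bounds the dimension of $\Tr(\TP)$ by means of a stratification. It then computes the generic fibre by Webster's \emph{unfurling} \cite{Web16}. This requires a categorical action of a larger Lie algebra on the generalized eigenspaces of dots, and an identification of the resulting 2-representation with a cyclotomic quotient. Semi-continuity of dimension finally shows that the map descends to Weyl modules.

Our proof replaces these steps by three observations.
\begin{enumerate}[leftmargin=*]
\item Adding the $k$th red string is a linear map from one trace to the next. In the $\g[t]$-module of all such maps it is a highest weight vector of weight $\lam k$. This module has finitely many weights, so the presentation of $\WW(\lam k)$ gives the map in Theorem~\ref{thm:A} directly.
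\item The parameters of a new red string are transcendental over the earlier ones. At the generic point every bigon on its right is therefore invertible, and every object is a summand of one whose black strings are all on the left. No eigenvalues have to be computed.
\item The generic fibre is then either zero or equivalent to a cyclotomic quotient for $\g$ itself. It is not zero, because the relations for red strings are among the relations of $\U$ for a Dynkin diagram with extra leaves.
\end{enumerate}
We thus obtain a surjection from a free $\bA_{\ul}$-module onto a module of the same generic rank, and this must be an isomorphism. The results we quote are stated in Sections~\ref{sec:current} and~\ref{sec:U}. None of them involves red strings.

Several ideas here come from earlier work. Passing to the generic point is the strategy of \cite{LR19}, where it is credited to Webster. Proposition~\ref{prop:slide} and Corollary~\ref{cor:span}(\ref{it:gen}) are versions of results in \cite[\S4.2 and \S7.2]{LR19}, and we prove both afresh. For the first we close up the same relations as Leonard and Reeks, but generating functions in the style of Brundan, Savage and Webster \cite{BSW20} remove their division into cases. Treating a framing as additional vertices goes back to Crawley-Boevey \cite{CB01}. For algebras of downward strings it was applied to red strings by Webster \cite[\S3]{Web19} and by Yonezawa \cite{Yon22}. We apply it to the whole 2-category, with a separate vertex for each deformation parameter.

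Sections~\ref{sec:current} and~\ref{sec:U} collect the background. Section~\ref{sec:slides} defines the tensor product categories and proves the bubble slide. Section~\ref{sec:trace} constructs the surjection, Section~\ref{sec:generic} computes the generic rank of the trace, and Section~\ref{sec:proof} concludes.

\subsubsection*{Conventions}
The ground field $\kk$ has characteristic zero. We say that a set of objects \emph{generates} a category if every object is a direct summand of a finite direct sum of its members. The trace is unchanged by additive and idempotent completion, so it can be computed on the full subcategory on any generating set. In particular we may leave our diagrammatic categories uncompleted. The trace of a category that is linear over a commutative ring commutes with base change.

\section{Current algebras and Weyl modules}\label{sec:current}

In this section we fix notation and state the one theorem on Weyl modules that we need. Let $I$ index the simple roots $\alpha_i$ of $\g$, let $\Lambda_i$ be the fundamental weights, and let $e_i,f_i,\xi_i=[e_i,f_i]$ be the Chevalley generators. For a weight $\nu$ put $\nu_i=\langle i,\nu\rangle$. The current algebra $U(\g[t])$ is graded with $t$ in degree $2$. We identify its integral weight modules with modules for its idempotent form $\dot U(\g[t])$.

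For $\lambda$ dominant, the \emph{global Weyl module} $\WW(\lambda)$ is generated by a vector $w_\lambda$ of degree zero subject to
\begin{equation}\label{eq:Weyl}
(e_i\otimes t^r)w_\lambda=0,\qquad \xi_iw_\lambda=\lambda_iw_\lambda,\qquad f_i^{\lambda_i+1}w_\lambda=0\qquad(i\in I,\ r\ge0).
\end{equation}
Let $\Pi=\kk[p_{i,r}\mid i\in I,\ r\ge1]$, where $p_{i,r}$ is viewed as the $r$th power sum in an alphabet attached to $i$. It acts on the right of $\WW(\lambda)$ by
\begin{equation}\label{eq:right}
(uw_\lambda)\cdot p_{i,r}=u(\xi_i\otimes t^r)w_\lambda.
\end{equation}
Let $\bA_\lambda$ be the quotient of $\Pi$ in which the $i$th alphabet has $\lambda_i$ letters.

\begin{theorem}[{\cite[Theorem~4 and \S7.2]{CFK10}, \cite[Corollary~B]{FL07}}]\label{thm:Weyl}
The action of $\Pi$ on $\WW(\lambda)$ factors through $\bA_\lambda$, and $\WW(\lambda)$ is a free $\bA_\lambda$-module of finite rank
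\begin{equation*}
d(\lambda)=\prod_{i\in I}d(\Lambda_i)^{\lambda_i}.
\end{equation*}
\end{theorem}

These modules are defined over $\mathbb Q$, so the theorem holds over $\kk$. The \emph{local Weyl module} is $W(\lambda)=\WW(\lambda)\otimes_{\bA_\lambda}\kk$.

From now on we fix $\ul$ and put $\lambda=\lam1+\dots+\lam n$. Choose disjoint sets $Z_i^{(k)}$ of $\lam k_i$ variables of degree $2$, and let $Z^{(k)}$, $Z_i$ and $Z$ be their unions over $i$, over $k$, and over both. We realize $\bA_{\lam k}$ inside $\kk[Z^{(k)}]$ and set
\begin{gather*}
\bA_k=\bA_{\lam1}\otimes\dots\otimes\bA_{\lam k},\qquad
\KK_k=\kk(Z^{(1)}\cup\dots\cup Z^{(k)}),\\
P_i^{(k)}(x)=\prod_{z\in Z_i^{(k)}}(x-z).
\end{gather*}
Write $\bA_{\ul}=\bA_n$ and $\KK=\KK_n$. By Theorem~\ref{thm:Weyl}, $\WW(\ul)$ is free over $\bA_{\ul}$ of rank $\prod_kd(\lam k)=d(\lambda)$.

\section{Categorified quantum groups}\label{sec:U}

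In this section we list the properties of $\U^*$ that will be used. Except where $\g$ is mentioned, the Cartan datum may be any simply-laced one, not necessarily of finite type.

\subsection{Relations}
We use the cyclic 2-category of \cite[Definition~1.3]{BHLW16}. Diagrams are read from right to left and from bottom to top, and isotopic diagrams are equal. The 1-morphisms $\E_i$ and $\F_i$ are drawn as upward and downward strings, and $y$ denotes a dot. A \emph{word} is a composite of $\E_i$'s and $\F_i$'s.

As in \cite{LR19}, the scalars are given by an orientation of the Dynkin diagram: $t_{ij}=-1$ if there is an arrow $i\to j$, and $t_{ij}=1$ otherwise. The bubble parameters $c_{i,\nu}\in\kk^\times$ satisfy $c_{i,\nu+\alpha_j}=t_{ij}c_{i,\nu}$. The defining relations include the following.
\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} Dots pass through crossings of strings with different labels.
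\item\label{U2} Let $i\ne j$. A bigon formed by an upward $i$-string and a downward $j$-string is the identity. A bigon formed by two downward strings is $t_{ij}y_i+t_{ji}y_j$ if $i$ and $j$ are adjacent, and is the identity otherwise. Here $y_i$ is a dot on the $i$-string.
\item\label{U3} The braid relation holds for three downward strings, unless their labels are $i,j,i$ with $i$ and $j$ adjacent. In that case the diagram in which $j$ passes to the right of the $ii$-crossing, minus the diagram in which it passes to the left, is $t_{ij}$ times the identity.
\end{enumerate}

\subsection{Bubbles}
For a Laurent series $S$ in $x^{-1}$, let $\Res S$ be the coefficient of $x^{-1}$ and let $S_+$ be the polynomial part. There is a homomorphism $b_\nu\colon\Pi\to\End(1_\nu)$ with the following property. Put
\begin{equation}\label{eq:O}
O_{i,\nu}(x)=x^{\nu_i}\exp\Big(-\sum_{r\ge1}b_\nu(p_{i,r})\frac{x^{-r}}{r}\Big).
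\end{equation}
Then the counter-clockwise and clockwise $i$-bubbles with $a$ dots, in a region of weight $\nu$, are respectively
\begin{equation}\label{eq:bubbles}
c_{i,\nu}^{-1}\Res\big(x^aO_{i,\nu}\big)\qquad\text{and}\qquad c_{i,\nu}\Res\big(x^aO_{i,\nu}^{-1}\big).
\end{equation}
This restates the bubble relations, including the infinite Grassmannian relation. The curl relation \cite[Proposition~3.3]{BHLW16} says that a downward $i$-string with a curl on its right, in a region of weight $\nu$, equals $c_{i,\nu}^{-1}(O_{i,\nu})_+(y)$. Now close the string around to the left with $a$ dots. The result is a figure eight with $a$ dots on its left lobe, and by \eqref{eq:bubbles} it equals
\begin{equation}\label{eq:eight}
\Res\big(x^aO_{i,\nu}^{-1}\,(O_{i,\nu})_+\big).
\end{equation}

\subsection{Spanning sets and cyclotomic quotients}

\begin{proposition}\label{prop:U}
The following hold in $\U^*$.
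\begin{enumerate}[label=\textup{(\roman*)},ref=\roman*]
\item\label{it:order} Every word is a summand of a direct sum of words $\F_{\ui}\E_{\uj}$.
\item\label{it:reflect} If $m=-\nu_i>0$, then $1_\nu$ is a summand of $\F_i^m\E_i^m1_\nu$.
\item\label{it:KL} Fix the boundary of a diagram. For each matching of the boundary points, choose any minimal diagram and a point on each of its strings. These diagrams, with dots at the chosen points and a polynomial in bubbles in one fixed outer region, span the space of 2-morphisms.
\end{enumerate}
\end{proposition}

Here \emph{minimal} means that there are no closed strings, no string crosses itself, and no two strings cross twice. Part (\ref{it:order}) holds because $\E_i\F_j1_\nu$ is a summand of the direct sum of $\F_j\E_i1_\nu$ and copies of $1_\nu$. Part (\ref{it:reflect}) is a case of the decomposition of $\F_i^{(m)}\E_i^{(m)}1_\nu$ in \cite[\S5.2]{KLMS12}. Part (\ref{it:KL}) is \cite[Proposition~3.11]{KL10}, whose proof does not depend on the scalars.

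For a dominant weight $\Lambda$, the \emph{deformed cyclotomic quotient} $\check\U^{\Lambda,*}$ is the quotient of $\bigoplus_\nu\U^*(\Lambda,\nu)$ in which every word ending in some $\E_i1_\Lambda$ is zero. It is $\Pi$-linear through $b_\Lambda$. The \emph{cyclotomic quotient} is $\U^{\Lambda,*}=\check\U^{\Lambda,*}\otimes_\Pi\kk$.

\begin{theorem}[{\cite{KK12}, \cite[\S3]{Web17}}]\label{thm:cyclo}
In $\U^{\Lambda,*}$, the endomorphism algebra of the sum of all words $\F_{\ui}1_\Lambda$ of a given length is the cyclotomic KLR algebra. That is, it is presented by downward diagrams, the KLR relations, and the relation $y^{\Lambda_i}=0$ on a rightmost $i$-string.
\end{theorem}

\begin{theorem}[{\cite[Theorems~A and~B]{BHLW17}}]\label{thm:BHLW}
For $\g$ of ADE type there is a graded isomorphism $\dot U(\g[t])\to\Tr(\U^*)$. It sends $e_i\otimes t^r$ and $f_i\otimes t^r$ to the classes of $y^r$ on $\E_i$ and on $\F_i$, and sends $(\xi_i\otimes t^r)1_\nu$ to $[b_\nu(p_{i,r})]$ for $r\ge1$. It induces an isomorphism of modules $\WW(\Lambda)\to\Tr(\check\U^{\Lambda,*})$ sending $w_\Lambda$ to the class of the empty diagram.
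\end{theorem}

The last isomorphism is $\Pi$-linear by \eqref{eq:right}. We finish with a standard argument of Rouquier \cite[\S5.1]{Rou08}.

\begin{lemma}\label{lem:hw}
Let $v$ be an object of weight $\Lambda$ in a 2-representation of $\U^*$, and suppose $\E_iv=0$ for all $i$. For any words $G$ and $G'$ there is an $m$ such that $\Hom(Gv,G'v)$ is a direct summand of $\End(v)^{\oplus m}$, naturally in the 2-representation and $v$.
\end{lemma}

\begin{proof}
We may assume that $Gv$ and $G'v$ have the same weight. By adjunction $\Hom(Gv,G'v)=\Hom(v,G^\vee G'v)$, where $G^\vee$ is the dual word. By Proposition~\ref{prop:U}(\ref{it:order}), $G^\vee G'1_\Lambda$ is a summand of a sum of words $\F_{\ui}\E_{\uj}1_\Lambda$ of total weight zero. Each of these is either empty or kills $v$.
\end{proof}

\section{Bubble slides in the tensor product algebra}\label{sec:slides}

In this section we recall the tensor product categories from \cite[\S4.1]{LR19} and move bubbles through red strings.

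\subsection{Tensor product algebras}

\begin{definition}
For $0\le k\le n$ let $\X_k$ be the following $\bA_k$-linear category. Its morphisms are spanned by diagrams consisting of black strings as in $\U^*$ and $k$ disjoint red strings, which run from bottom to top and are labelled $(k),\dots,(1)$ from left to right. Its objects are the horizontal slices of such diagrams. The rightmost region has weight $0$, and crossing the red $(l)$-string leftwards adds $\lam l$ to the weight.

Black strings satisfy the relations of $\U^*$, and their cups and caps may be isotoped across red strings. The other relations are as follows.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Dots pass through red strings.
\item\label{R2} A bigon formed by a black $i$-string and the red $(l)$-string, on either side, equals $1$ if the black string is upward and $P_i^{(l)}(y)$ if it is downward.
\item\label{R3} Black crossings pass through red strings, except in the following configuration and those isotopic to it:
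\begin{equation}\label{eq:triple}
\begin{tikzpicture}[very thick,baseline=-2pt,scale=.55]
\draw[wei] (0,-1) .. controls (.9,0) .. (0,1);
\node[below] at (0,-1) {$\scriptstyle(l)$};
\draw[->] (1,1)--(-1,-1) node[below]{$\scriptstyle i$};
\draw[->] (-1,1)--(1,-1) node[below]{$\scriptstyle i$};
\end{tikzpicture}
\ -\
\begin{tikzpicture}[very thick,baseline=-2pt,scale=.55]
\draw[wei] (0,-1) .. controls (-.9,0) .. (0,1);
\node[below] at (0,-1) {$\scriptstyle(l)$};
\draw[->] (1,1)--(-1,-1) node[below]{$\scriptstyle i$};
\draw[->] (-1,1)--(1,-1) node[below]{$\scriptstyle i$};
\end{tikzpicture}
\ =\ \frac{P_i^{(l)}(y_1)-P_i^{(l)}(y_2)}{y_1-y_2}\
\begin{tikzpicture}[very thick,baseline=-2pt,scale=.55]
\draw[wei] (0,-1)--(0,1);
\node[below] at (0,-1) {$\scriptstyle(l)$};
\draw[->] (-1,1)--(-1,-1) node[below]{$\scriptstyle i$};
\draw[->] (1,1)--(1,-1) node[below]{$\scriptstyle i$};
\end{tikzpicture}.
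\end{equation}
Here $y_1$ and $y_2$ are dots on the left and right black strings.
\item\label{R4} A diagram is zero if at some height it has a black string to the right of all red strings.
\end{enumerate}
A crossing of an $i$-string with the red $(l)$-string has degree $0$ if the $i$-string is upward, and degree $\lam l_i$ if it is downward. Up to completion, $\defTP=\X_n$ and $\TP=\X_n\otimes_{\bA_{\ul}}\kk$.
\end{definition}

\begin{remark}\label{rem:c}
Two normalizations deserve mention. The signs in \ref{R2} are those of the factored form of the relation in \cite[\S5.1]{LR19}. Also, by \ref{R2} a real bubble of degree zero has the same value on the two sides of a red string. The bubble parameters must therefore be transported across red strings, as is done tacitly in \cite[\S4.2]{LR19}. In a region of weight $\nu$ with exactly $l$ red strings on its right, we use the parameter $c_{i,\nu+\lam{l+1}+\dots+\lam n}$. For each $l$ this is an admissible choice for $\U^*$, and for $l=n$ it is the original one.
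\end{remark}

The 2-category $\U^*$ acts on $\X_k$ by drawing on the left. By Theorem~\ref{thm:BHLW},
\begin{equation*}
T_k:=\Tr(\X_k)
\end{equation*}
is then a graded $(U(\g[t]),\bA_k)$-bimodule. Drawing the red $(k)$-string on the left gives an $\bA_{k-1}$-linear functor $\iota\colon\X_{k-1}\to\X_k$. By \ref{R1} and \ref{R2}, the red-black crossing is an isomorphism
\begin{equation}\label{eq:Eiota}
\E_i\iota S\cong\iota\E_iS
\end{equation}
that is natural in $S$ and commutes with dots.

Write $\emptyset$ for the object with no black strings. By \eqref{eq:Eiota} and \ref{R4} we have $\E_i\emptyset=0$. By \ref{R4} and \eqref{eq:bubbles} we have $O_{i,0}=1$ in the rightmost region. In $\X_0$ every other object is zero, and $\End(\emptyset)$ is spanned by the identity.

\subsection{Bubble slides}

\begin{proposition}[{cf.\ \cite[Proposition~B]{LR19}}]\label{prop:slide}
Suppose the region to the right of the red $(k)$-string has weight $\nu$. Then $b_{\nu+\lam k}(p_{i,r})$ drawn on its left equals $b_\nu(p_{i,r})$ drawn on its right plus $\sum_{z\in Z_i^{(k)}}z^r$.
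\end{proposition}

\begin{proof}
Put $P=P_i^{(k)}$, and let $L$ and $R$ be the series \eqref{eq:O} drawn on the left and on the right of the red string. Their coefficients commute. By taking logarithms we see that the claim is $L=PR$. Write $S\equiv S'$ if $S-S'$ is a polynomial in $x$, that is, if $\Res(x^aS)=\Res(x^aS')$ for all $a\ge0$. The bubble parameters cancel from the equations below by Remark~\ref{rem:c}.

A circle with $a$ dots that straddles the red string can be pulled off to either side by \ref{R2}. Its upward half passes freely, and its downward half contributes $P(y)$. By \eqref{eq:bubbles}, the two orientations of the circle give
\begin{equation}\label{eq:two}
L\equiv PR,\qquad R^{-1}\equiv PL^{-1}.
\end{equation}

Next, in \eqref{eq:triple}, join the two left ends around the left with $a$ dots, and join the two right ends around the right. In each of the first two terms an upward arc can be pulled through the red string. This leaves a figure eight, on the left in the first term and on the right in the second. The third term becomes a sum of products of a clockwise bubble on the left and a counter-clockwise bubble on the right. So \eqref{eq:eight} and \eqref{eq:bubbles} give
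\begin{equation*}
L^{-1}L_+-R^{-1}R_+\equiv L^{-1}\Res_{x'}\Big(\frac{P(x)-P(x')}{x-x'}R(x')\Big)=L^{-1}\big((PR)_+-PR_+\big).
\end{equation*}
The last equality is linear in $P$ and is immediate when $P$ is a monomial.

Multiply the second congruence in \eqref{eq:two} by the polynomial $R_+$ and add it to this one. We get $L^{-1}(L_+-(PR)_+)\equiv0$. The first congruence in \eqref{eq:two} says that $L_+-(PR)_+=L-PR$. Hence $1-L^{-1}PR$ is a polynomial. It involves only negative powers of $x$, because $L$ and $PR$ have the same leading term. So it is zero.
\end{proof}

\section{Trace of \texorpdfstring{$\defTP$}{the deformed category}}\label{sec:trace}

In this section we construct a surjection from $\WW(\ul)$ onto $T_n$, adding one red string at a time.

\subsection{Spanning set}
Let $k\ge1$. Call an object $\F_{\ui}\iota S$ of $\X_k$ \emph{standard of length $m$} if $\ui\in I^m$. By Proposition~\ref{prop:U}(\ref{it:order}) and \eqref{eq:Eiota}, standard objects generate $\X_k$.

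\begin{lemma}\label{lem:span}
Every morphism between standard objects of length $m$ is an $\bA_k$-linear combination of
\begin{enumerate}[label=\textup{(\alph*)}]
\item diagrams in which no black string meets the red $(k)$-string, and
\item morphisms factoring through a standard object of length less than $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a diagram, let $\gamma$ be its red $(k)$-string, and let $N$ be the number of points where black strings cross $\gamma$. We use induction on $N$. If $N=0$ the diagram is of type (a), so let $N>0$. By \ref{R1} and \ref{R3}, dots and crossings move across $\gamma$ modulo diagrams with smaller $N$. By \ref{R2}, an arc that joins consecutive points of $\gamma$ and encloses nothing can be pushed across, which lowers $N$.

After its ends are bent, the part of the diagram to the left of $\gamma$ is a 2-morphism of $\U^*$. By Proposition~\ref{prop:U}(\ref{it:KL}) we may assume that it is a minimal diagram of our choosing for some matching, with dots, and with bubbles at the far left.

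We choose this diagram as follows. If two consecutive points of $\gamma$ are matched, or if their strings must cross, draw that arc or crossing next to $\gamma$. Repeat with the matching that remains. When the process stops, no remaining string has both ends on $\gamma$. Indeed, an innermost such string would either join consecutive points or cross the string at the point next above its lower end. The strings ending on $\gamma$ therefore run to the top or bottom. They are pairwise disjoint, since consecutive ones are. Draw all the remaining strings straight. On each string that meets $\gamma$, put the dots next to $\gamma$.

Now move these dots, crossings and arcs across $\gamma$. By induction we may discard the correction terms and assume that there were no arcs. Only the straight strings and the bubbles are left on the left of $\gamma$.

There, all ends at the top and bottom point downward, so no string joins top to top or bottom to bottom. Hence $N/2$ strings join $\gamma$ to the bottom and $N/2$ join it to the top. As these strings are disjoint, the former occupy the lowest $N/2$ points. To the left of $\gamma$, a horizontal line just above those points meets only the $m-N/2$ strings that run from top to bottom. So the diagram is of type (b).
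\end{proof}

\begin{corollary}\label{cor:span}
For $1\le k\le n$:
\begin{enumerate}[label=\textup{(\roman*)},ref=\roman*]
\item\label{it:gen} $T_k$ is generated as a $(U(\g[t]),\bA_k)$-bimodule by the image of $\Tr(\iota)$;
\item\label{it:end} $\End_{\X_k}(\emptyset)$ is generated over $\bA_k$ by the identity;
\item\label{it:fin} $T_k$ has finitely many weights.
\end{enumerate}
\end{corollary}

\begin{proof}
(\ref{it:gen}) The trace is spanned by classes of endomorphisms of standard objects, and we use induction on their length. An endomorphism of type (a) is a 2-morphism $D$ of $\U^*$ drawn beside some $\iota(D')$. Its class is $[D]\cdot\Tr(\iota)[D']$, and $[D]\in\dot U(\g[t])$ by Theorem~\ref{thm:BHLW}. One of type (b) has the same class as an endomorphism of a shorter standard object.

(\ref{it:end}) When $m=0$ only type (a) occurs, and $D$ is a polynomial in bubbles. Move it through the red string by Proposition~\ref{prop:slide}, and use induction on $k$.

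(\ref{it:fin}) Let $\Omega$ be the set of weights of non-zero objects of $\X_k$. Since standard objects generate, induction on $k$ shows that every element of $\Omega$ is at most $\lam1+\dots+\lam k$ in the dominance order. If $\nu\in\Omega$ and $\nu_i<0$, then the higher weight $s_i\nu=\nu-\nu_i\alpha_i$ lies in $\Omega$ by Proposition~\ref{prop:U}(\ref{it:reflect}). So every element of $\Omega$ is conjugate under the Weyl group to a dominant element of $\Omega$. There are only finitely many of those.
\end{proof}

\subsection{Homomorphism from \texorpdfstring{$\WW(\ul)$}{the Weyl modules}}

\begin{proposition}\label{prop:map}
For $1\le k\le n$ there is a surjective homomorphism of graded $(U(\g[t]),\bA_k)$-bimodules
\begin{equation*}
T_{k-1}\otimes\WW(\lam k)\longrightarrow T_k,\qquad \tau\otimes w_{\lam k}\longmapsto\Tr(\iota)(\tau).
\end{equation*}
\end{proposition}

\begin{proof}
Let $H=\Hom_{\bA_{k-1}}(T_{k-1},T_k)$, on which $a\in\g[t]$ acts by $a\cdot h=ah-ha$. This action commutes with that of $\bA_k$ on $T_k$. The vector $h=\Tr(\iota)\in H$ has weight $\lam k$. By \eqref{eq:Eiota} and Proposition~\ref{prop:slide},
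\begin{equation}\label{eq:hw}
(e_i\otimes t^r)\cdot h=0\quad(r\ge0),\qquad (\xi_i\otimes t^r)\cdot h=h\sum_{z\in Z_i^{(k)}}z^r\quad(r\ge1).
\end{equation}
By Corollary~\ref{cor:span}(\ref{it:fin}), $H$ has finitely many weights, so some power of $f_i$ kills $h$. The representation theory of $\mathfrak{sl}_2$ then gives $f_i^{\lam k_i+1}\cdot h=0$.

Thus $h$ satisfies \eqref{eq:Weyl}, and there is a $\g[t]$-homomorphism $\psi\colon\WW(\lam k)\to H$ with $\psi(w_{\lam k})=h$. It is $\bA_{\lam k}$-linear by \eqref{eq:right} and \eqref{eq:hw}. It respects degrees because $h$ has degree zero. The required bimodule map is $\tau\otimes w\mapsto\psi(w)(\tau)$. Its image contains that of $\Tr(\iota)$, so it is onto by Corollary~\ref{cor:span}(\ref{it:gen}).
\end{proof}

The module $T_0$ is trivial and is spanned by $[1_\emptyset]$. Composing the maps above gives a surjection of graded bimodules
\begin{equation}\label{eq:phi}
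\varphi\colon\WW(\ul)\longrightarrow T_n.
\end{equation}
By construction, $\varphi$ sends \eqref{eq:w} to the class described in Theorem~\ref{thm:A}.

\section{The generic point}\label{sec:generic}

In this section we show that $T_n\otimes_{\bA_{\ul}}\KK$ has dimension $d(\lambda)$.

\subsection{Red strings as black strings}

\begin{proposition}\label{prop:faithful}
The map $\bA_{\ul}\to\End_{\X_n}(\emptyset)$ is an isomorphism.
\end{proposition}

\begin{proof}
It is onto by Corollary~\ref{cor:span}(\ref{it:end}). For injectivity, enlarge the Dynkin diagram by adding a vertex $z$ and an arrow $z\to i$ for every $i\in I$ and $z\in Z_i$. Then $t_{iz}=1$ for all $i\in I$ and $z\in Z$, and $t_{zi}=-1$ for $z\in Z_i$. Let $\hat\U$ be the categorified quantum group of this simply-laced diagram, for a root datum with linearly independent simple roots. Fix $N\ge1$ and put $\Lambda=N\sum_{z\in Z}\Lambda_z$. Choose the bubble parameters so that, for $i\in I$, the parameter at $\Lambda-\sum_z\alpha_z$ is $c_{i,\lambda}$.

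We define a functor $\Phi\colon\X_n\to\hat\U^{\Lambda,*}$. It leaves black strings as they are. It replaces the red $(k)$-string by a cable of parallel downward strings, labelled by the elements of $Z^{(k)}$ in a fixed order. It lets the variable $z$ act as a dot on the $z$-string. There is only one such string, so by \ref{U1} the position of the dot does not matter. We check the relations.

For $i\in I$ we have $\langle i,\Lambda\rangle=0$. Crossing the $k$th cable leftwards adds $\lam k_i$ to the pairing with $i$. It does not change the $i$th bubble parameter, because $t_{iz}=1$. So the relations among black strings are preserved, and isotopies are preserved by cyclicity. Relation \ref{R4} holds because $\E_i1_\Lambda=\F_i1_\Lambda=0$ for $i\in I$. Relation \ref{R1} follows from \ref{U1}.

By \ref{U2}, the bigon of a $z$-string with an upward $i$-string is $1$. Its bigon with a downward $i$-string is $y-z$ if $z\in Z_i$, and $1$ otherwise. Multiplying over the cable gives \ref{R2}.

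For \ref{R3}, suppose first that the two black strings cross the cable in the same direction. After an isotopy both point downward. Each $z$-string is then an outer string in \ref{U3}, so there is no correction. If they cross in opposite directions, then after an isotopy they both point upward or both point downward. The upward case follows from the case just treated by composing with the invertible crossings of upward strings with the cable.

In the downward case, move the crossing through the cable one string at a time. By \ref{U3}, a correction arises only when the black strings have the same label $i$ and the cable string lies in $Z_i^{(k)}$. List these cable strings from left to right as $z_1,\dots,z_s$. The correction at $z_a$ leaves bigons with the cable strings on either side of it. The total correction is therefore
\begin{equation*}
\sum_{a=1}^s\ \prod_{b<a}(y_1-z_b)\prod_{b>a}(y_2-z_b)=\frac{P_i^{(k)}(y_1)-P_i^{(k)}(y_2)}{y_1-y_2},
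\end{equation*}
as in \eqref{eq:triple}. So $\Phi$ is well defined.

The object $\Phi(\emptyset)$ has one downward string for each $z\in Z$. These labels are distinct and pairwise non-adjacent. Hence the corresponding block of the cyclotomic KLR algebra is a matrix algebra over $\kk[Z]/(z^N\mid z\in Z)$. By Theorem~\ref{thm:cyclo}, this ring is $\End(\Phi(\emptyset))$. Any non-zero element of $\bA_{\ul}$ has non-zero image in it once $N$ is large.
\end{proof}

\subsection{Equivalence with a cyclotomic quotient}
Let $\Y_k=\X_k\otimes_{\bA_k}\KK_k$. The functor $\iota$ extends to a functor $\Y_{k-1}\to\Y_k$.

\begin{lemma}\label{lem:generic}
The objects $G\emptyset$, where $G$ is a word, generate $\Y_k$. The morphism spaces of $\Y_k$ are finite-dimensional over $\KK_k$.
\end{lemma}

\begin{proof}
For each $k$, the second claim follows from the first by Lemma~\ref{lem:hw} and Corollary~\ref{cor:span}(\ref{it:end}). Both are clear for $k=0$, so assume them for $k-1$.

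Let $S$ be an object of $\Y_{k-1}$. Since $\End(\F_iS)$ is finite-dimensional, the dot $y$ on the leftmost string satisfies a non-zero polynomial $q\in\KK_{k-1}[x]$. The roots of $P_i^{(k)}$ are transcendental over $\KK_{k-1}$, so $q$ and $P_i^{(k)}$ are coprime in $\KK_k[x]$. Thus $P_i^{(k)}(y)$ is an automorphism of $\iota\F_iS$ in $\Y_k$. By \ref{R2} it factors through $\F_i\iota S$. So $\iota\F_iS$ is a summand of $\F_i\iota S$.

Together with \eqref{eq:Eiota}, this shows that $\iota G\emptyset$ is a summand of $G\iota\emptyset$ for every word $G$. Every object of $\Y_k$ has the form $G'\iota S$, and by hypothesis $S$ is a summand of a sum of objects $G\emptyset$. The first claim follows.
\end{proof}

\begin{proposition}\label{prop:rank}
We have $\dim_\KK T_n\otimes_{\bA_{\ul}}\KK=d(\lambda)$.
\end{proposition}

\begin{proof}
Regard $\KK$ as a $\Pi$-algebra through $p_{i,r}\mapsto\sum_{z\in Z_i}z^r$. This factors through $\bA_\lambda$, since $|Z_i|=\lambda_i$. By Proposition~\ref{prop:slide}, $b_\lambda(p_{i,r})$ acts on $\emptyset$ by this same sum. Since also $\E_i\emptyset=0$, acting on $\emptyset$ defines a $\KK$-linear functor
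\begin{equation*}
\Psi\colon\defcyc\otimes_\Pi\KK\longrightarrow\Y_n,\qquad G1_\lambda\longmapsto G\emptyset,
\end{equation*}
which commutes with the action of $\U^*$.

By Proposition~\ref{prop:U}(\ref{it:KL}), the endomorphisms of $1_\lambda$ in the source are spanned over $\KK$ by the identity. By Proposition~\ref{prop:faithful}, $\End_{\Y_n}(\emptyset)=\KK$. So $\Psi$ is bijective on $\End(1_\lambda)$, and by Lemma~\ref{lem:hw} it is fully faithful. Its image generates $\Y_n$ by Lemma~\ref{lem:generic}. Hence $\Psi$ induces an isomorphism on traces, and Theorem~\ref{thm:BHLW} gives
\begin{equation*}
T_n\otimes_{\bA_{\ul}}\KK=\Tr(\Y_n)\cong\Tr(\defcyc)\otimes_\Pi\KK\cong\WW(\lambda)\otimes_{\bA_\lambda}\KK.
\end{equation*}
The last space has dimension $d(\lambda)$ by Theorem~\ref{thm:Weyl}.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proof}

The map $\varphi\colon\WW(\ul)\to T_n=\Tr(\defTP)$ of \eqref{eq:phi} is a surjection of graded bimodules, and it takes the stated values on the vectors \eqref{eq:w}. Its source is free of rank $d(\lambda)$ over the integral domain $\bA_{\ul}$. By Proposition~\ref{prop:rank}, $\varphi\otimes\KK$ is a surjection between vector spaces of the same finite dimension, so it is injective. A free $\bA_{\ul}$-module embeds in its extension of scalars to $\KK$. Hence $\varphi$ is injective, and it is the first isomorphism of the theorem.

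Applying $-\otimes_{\bA_{\ul}}\kk$ gives the second:
\begin{equation*}
W(\ul)=\WW(\ul)\otimes_{\bA_{\ul}}\kk\ \cong\ \Tr(\defTP)\otimes_{\bA_{\ul}}\kk=\Tr(\TP).
\end{equation*}
This completes the proof. \qed

\end{document}
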